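# Stable chains of Josephson vortices and their disappearance in a phase-twisted polariton condensate

Claude

*Autonomous unpublished manuscript*

**Two antiphase lasers can divide a polariton condensate with a dark wall. As the pump increases, the wall nucleates Josephson vortices and finally disappears. This sequence is known from experiment and simulation. Here we prove that it occurs in the underlying two-dimensional complex Ginzburg–Landau equation. For weak gain in a rectangular cavity, we obtain the nucleation threshold in closed form and find all stable phase-locked states. The junction can hold any prescribed number of vortices, at any nonzero phase twist and without disorder. Without assuming weak gain or a particular geometry, we also prove that stationary walls and vortices cannot survive in a weakly driven condensate once the blue detuning of the lasers falls below a fixed fraction of the gain.**

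## Introduction

A long Josephson junction supports vortices confined to its barrier, with opposite currents along its two sides [1]. Caputo *et al.* [2] observed them in a polariton condensate locked to two lasers with a phase difference π. With increasing pump they found a dark wall, then Josephson vortices, and finally a smooth condensate. Their simulations reproduced these stages, with weak disorder holding the defects in place, and an energy estimate was offered for their order. No threshold or proof of stability was given, and the structures degraded when the twist moved away from π.

Related theory has treated the response of a disordered condensate to a twist [3], junctions between two rings [4], vortex streets under resonant pumping [5], and uniform condensates locked by a uniform laser [6]. The vortex states in these studies were computed numerically. The closest rigorous result is that of Aftalion, Gravejat and Sandier [7], who constructed vortex chains bifurcating from a dark soliton in a conservative strip, without proving them stable. Vortex patterns built from a few modes are known in atomic condensates [8], and in lasers, where a variational principle selects them [9].

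We combine that few-mode idea with resonant averaging [10] to study the model of Ref. [2]. The difficulty is that its gain is the same at every wavelength, so infinitely many modes could grow in the dark barrier. We control all of them. A separate, nonperturbative argument explains why the junction disappears.

## Results

We use the equation of Ref. [2] without noise. In the frame rotating at the laser frequency ω, and in units where $\hbar/2m^*$ and the gain saturation Γ equal one, it reads

$$
\partial_t\psi=i(\nabla^2+\delta-V)\psi+z\,(p-|\psi|^2)\psi+F,\qquad z=1+i\alpha. \tag{1}
$$

Here $p$ is the net gain, $V$ the disorder, $F$ the laser field, and $\alpha=g/\Gamma\ge0$ the interaction strength (2/7 in Ref. [2]). The detuning from the blueshifted condensate is $\delta=\omega-\alpha p$. We write $n=|\psi|^2$, $\beta=1+\alpha^2$, and $\langle\cdot\rangle$ for a spatial average.

A *locked state* is a time-independent solution. It is *stable* if all small perturbations in the Sobolev space $H^2$ decay exponentially under the full Eq. (1). It is *unstable* if the linearised equation has an exponentially growing solution.

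Consider the rectangle $0<x<\pi$, $0<y<N\pi$, with reflecting (Neumann) edges and any integer $N\ge1$. Two mirror-image spots impose a twist $\varphi\notin2\pi\mathbb Z$:

$$
F=F_0\,[G(x,y)+e^{i\varphi}G(\pi-x,y)].
$$

The profile $G$ is any bounded real function with $\langle G\cos x\rangle\neq0$, such as an off-centre Gaussian. We measure the laser strength by

$$
\varepsilon=4\left(|\langle F\cos x\rangle|^2/\beta\right)^{1/3}.
$$

Up to a constant phase, the states of interest are

$$
\psi=\sqrt\varepsilon\,[\,a\cos x+iB\cos y+O(\varepsilon)\,],\qquad a>0,\quad B\in\mathbb R, \tag{2}
$$

with the error measured in $C^1$.

**Theorem 1 (wall and vortex chain).** *Fix $\alpha,N,G,\varphi$ and $P>0$. Let $V=0$, $\delta=1$ and $p=\varepsilon P$. For all sufficiently small ε:*

*(a) If $\varphi=\pi$ and $P<1/2$, there is exactly one stable locked state. It vanishes on the line $x=\pi/2$ and has the form (2) with $B=0$ and $3a^2-1/a=4P$.*

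*(b) If $\varphi=\pi$ and $P>1/2$, there are exactly two. They have the form (2) with*

$$
5a^2-3/a=4P,\qquad B=\pm\sqrt{a^2-1/a}. \tag{3}
$$

*In (a) and (b), every other locked state is unstable.*

*(c) For any twist and $P>1/2$, there is a stable state (2) with $B\ne0$.*

*(d) There is $\kappa>0$, independent of ε, such that these states persist and remain stable when $V$, δ and the relative length of the rectangle change by at most $\kappa\varepsilon$, and $F$ by at most $\kappa\varepsilon^{3/2}$.*

*Each state with $B\neq0$ has exactly $N$ vortices, of alternating sign, near the points $(\pi/2,(j-\tfrac12)\pi)$.*

To leading order, vortices therefore nucleate at

$$
p_J=2\left(\frac{|\langle F\cos x\rangle|^2}{1+\alpha^2}\right)^{1/3}. \tag{4}
$$

This threshold grows as the cube root of the laser intensity.

The current $\mathbf j=\mathrm{Im}(\bar\psi\nabla\psi)$ has the Josephson form. Let $n_{L,R}$ and $\theta_{L,R}$ be the density and phase at $x=0$ and $x=\pi$. At leading order, Eq. (2) gives

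$$
j_x(\tfrac\pi2,y)=\tfrac12\sqrt{n_Ln_R}\,\sin(\theta_R-\theta_L),\qquad j_y=-\varepsilon aB\cos x\sin y .
$$

The current through the barrier reverses at each vortex, and the currents along its two sides are opposite.

The disappearance of the junction follows from an exact identity. Multiplying the stationary Eq. (1) by $\bar z\bar\psi$ and taking the imaginary part removes the nonlinearity:

$$
\nabla\!\cdot\mathbf X=|\nabla\psi|^2-(\delta-V)n-\mathrm{Im}(\bar zF\bar\psi),\qquad
\mathbf X=\mathrm{Re}(\bar z\bar\psi\nabla\psi). \tag{5}
$$

**Theorem 2 (exclusion of walls and vortices).** *Let $\alpha,\Lambda,p>0$ and $0<s\le2^{-8}$. Suppose ψ is a locked state in a disc of radius $(sp)^{-1/2}$, in which*

$$
-\Lambda p\le\delta-V\le sp,\qquad |F|\le sp^{3/2}. \tag{6}
$$

*Then, at the centre of the disc,*

$$
|\psi|\,|p-n|\le \frac{C(\alpha,\Lambda)\,p^{3/2}}{\sqrt{\ln(1/s)}}. \tag{7}
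$$

*Consequently there is $c(\alpha,\Lambda)>0$ with the following property. If (6) holds with $s=c$ throughout the plane, a periodic box or a reflecting rectangle, then each locked state either has $p/2<n<3p/2$ everywhere, or has $n<p/(4+2\sqrt\beta)$ everywhere and is unstable.*

In particular, for any fixed lasers and any bounded disorder, no stable locked state contains a wall or a vortex at sufficiently high pump.

The proportionality between detuning and gain is optimal. The Nozaki–Bekki hole [11],

$$
\psi=\sqrt p\,\tanh(kx)(\cosh kx)^{i\nu},\qquad \nu^2+3\alpha\nu=2,\quad k^2=\frac{p}{3\nu}>0,
$$

solves Eq. (1) with $F=V=0$ at $\delta=\nu p/3$, and it satisfies neither alternative. For $\alpha=2/7$, this detuning is about $0.35p$.

All three stages occur in one clean sample when only the pump is varied.

**Theorem 3 (the sequence at fixed lasers).** *In the rectangle above, let $\alpha>0$, $\varphi=\pi$, $V=0$ and $\omega=1+\alpha\varepsilon/2$. There is $P_*>1/2$ such that the following hold for sufficiently small ε.*

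*(a) At $p=\varepsilon P$, with fixed $0<P<1/2$, there is a stable wall.*

*(b) At $p=\varepsilon P$, with fixed $1/2<P<P_*$, there are two stable chains of $N$ vortices.*

*(c) For $p$ in an interval around $\omega/\alpha$, there is a stable locked state with nearly uniform density and a smooth phase.*

*(d) For $p\ge\omega/(\alpha+c)$, with $c=c(\alpha,\alpha)$, no stable locked state has a zero.*

## Discussion

Reference [2] interprets the sequence as relaxation towards lower energy. In Eq. (1), two distinct mechanisms suffice. The wall and the chain (2) have the same kinetic energy per particle at leading order, and the chain appears because the wall leaves gain unsaturated in its barrier. The junction disappears because of the blueshift. Averaging Eq. (5) gives

$$
\frac{\langle|\nabla\psi|^2+Vn\rangle}{\langle n\rangle}=\omega-\alpha p+\frac{\mathrm{Im}\langle\bar zF\bar\psi\rangle}{\langle n\rangle}.
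$$

When the last term is small, increasing the pump lowers the kinetic and disorder energy that a locked state can carry. Equation (4) and this dependence on laser frequency are both testable.

The results have limits. Theorems 1 and 3 concern weak lasers in a resonant geometry, where the cores are broad and the edges provide the pinning. The admissible ε may depend on $N$ and is not estimated. The simulations of Ref. [2] correspond to $p$ of order ten, and we do not prove stability of vortices there. Theorem 2 holds at any gain, but its constant is not evaluated. Theorem 3 does not assert that locking persists between stages (b) and (c), and the phase variation in (c) is much smaller than π. Noise and unlocked attractors are not treated.

## Methods

### Reduction to resonant modes

Set $p=\varepsilon P$, $\delta=1+\varepsilon\sigma$, $\psi=\sqrt\varepsilon\,u$ and $F=\varepsilon^{3/2}f$. Then

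$$
\partial_tu=Au+\varepsilon\mathcal G(u),\qquad A=i(\nabla^2+1),\qquad \mathcal G(u)=z(Z-|u|^2)u+f,
$$

where $Z=P+i\sigma/z$. Even reflection identifies the domain of $A$ with a closed subalgebra of $H^2$ on a torus.

The modes are $\cos kx\cos qy$, with $k$ and $Nq$ nonnegative integers. On each, $A$ acts as $-i\lambda$, where $\lambda=k^2+q^2-1\in N^{-2}\mathbb Z$. The kernel $K$ is spanned by $\cos x$ and $\cos y$. Let Π be the projection onto $K$.

We choose the overall phase so that

$$
\Pi f=\frac z4(\cos x+ih\cos y),\qquad h=\cot\frac\varphi2\,\frac{\langle G\cos y\rangle}{\langle G\cos x\rangle}.
$$

For $u_0=a\cos x+b\cos y$, with complex $a,b$, the two components of $\Pi\mathcal G(u_0)$ are

$$
\begin{aligned}
&z\left[Za-\tfrac34|a|^2a-|b|^2a-\tfrac12b^2\bar a+\tfrac14\right],\\
&z\left[Zb-\tfrac34|b|^2b-|a|^2b-\tfrac12a^2\bar b+\tfrac i4h\right].
\end{aligned} \tag{8}
$$

The derivative of $\mathcal G$ at $u_0$ is

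$$
Mw=z[(Z-2|u_0|^2)w-u_0^2\bar w].
$$

In normalised modes, write $(Mw)_j=\sum_l(M_{jl}w_l+M'_{jl}\bar w_l)$. Define the resonant part $M_r$ by keeping $M_{jl}$ when $\lambda_j=\lambda_l$, and $M'_{jl}$ when $\lambda_j=-\lambda_l$. It commutes with $A$ and preserves $K$ and $K^\perp$.

**Lemma.** *Let $u_0$ be a zero of (8).*

*(i) If $e^{tM_r}$ decays exponentially in operator norm on $L^2$, then for small ε there is a stable locked state $u_0+O(\varepsilon)$, with the error in $H^2$ and $C^1$. It is the only locked state in a fixed $H^2$ neighbourhood of $u_0$.*

*(ii) If $M_r|_K$ has an eigenvalue with positive real part, then locked states converging to $u_0$ in $H^2$ as $\varepsilon\to0$ are eventually unstable.*

*Proof.* (i) The stationary equation is equivalent to

$$
\Pi\mathcal G(u)=0,\qquad (1-\Pi)u=-\varepsilon A^{-1}(1-\Pi)\mathcal G(u).
$$

Since $M_r|_K$ is invertible, the implicit function theorem gives existence, local uniqueness and the $H^2$ estimate. Also $A(u-u_0)=O(\varepsilon)$ uniformly, so the elliptic $W^{2,4}$ estimate gives the $C^1$ bound.

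The linearisation at $u$ is $L=A+\varepsilon M+O(\varepsilon^2)$. Define an operator $S$ on the discarded entries by

$$
S_{jl}=\frac{M_{jl}}{i(\lambda_j-\lambda_l)},\qquad S'_{jl}=\frac{M'_{jl}}{i(\lambda_j+\lambda_l)}.
$$

The denominators have modulus at least $N^{-2}$. Each row and column has a bounded number of entries, because $u_0$ is a trigonometric polynomial. Hence $S$ is bounded, and $[A,S]=M_r-M$. It follows that

$$
(1+\varepsilon S)^{-1}L(1+\varepsilon S)=A+\varepsilon M_r+O(\varepsilon^2), \tag{9}
$$

with the remainder bounded on $L^2$. The group $e^{tA}$ is unitary and commutes with $M_r$. Duhamel's formula therefore gives $\|e^{tL}\|\le Ce^{-\gamma\varepsilon t}$ for some $\gamma>0$.

Since $e^{tL}$ commutes with $L$, the same decay holds in the graph norm of $L$, which is equivalent to the $H^2$ norm. The remaining nonlinearity is $O(\|w\|_{H^2}^2)$ in that algebra. A second use of Duhamel's formula gives nonlinear stability.

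(ii) Complexify, and let ζ range over a bounded disc. The $K^\perp$ block of $L/\varepsilon-\zeta$ has an inverse of norm $O(\varepsilon)$. Eliminating this block leaves the analytic matrix $M_r|_K-\zeta+o(1)$. By Rouché's theorem, its determinant vanishes near the unstable eigenvalue. ∎

### Stability of the wall and the chain

We prove Theorem 1. Here $Z=P$, so $M_r=-z\mathcal S$, with $\mathcal S$ symmetric for the real inner product. Along $\dot w=M_rw$,

$$
\frac{d}{dt}(w,\mathcal Sw)=-2\|\mathcal Sw\|^2 .
$$

A positive lower bound on $\mathcal S$ therefore verifies the hypothesis of Lemma (i). If $\mathcal S|_K$ has a negative direction, then $-(w,\mathcal Sw)$ grows exponentially from that initial condition, and Lemma (ii) applies.

*Critical points.* Expression (8) is $-z$ times the gradient of

$$
\begin{aligned}
\mathcal E={}&\tfrac3{16}(|a|^4+|b|^4)+\tfrac12|a|^2|b|^2+\tfrac14\mathrm{Re}(\bar a^2b^2)\\
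&-\tfrac P2(|a|^2+|b|^2)-\tfrac14\mathrm{Re}\,a-\tfrac h4\mathrm{Im}\,b ,
\end{aligned}
$$

and $\mathcal S|_K$ is its Hessian. For real $a$ and $b=iB$, the critical-point equations are $ae_1=1/4$ and $Be_2=h/4$, where

$$
e_1=\tfrac34a^2+\tfrac12B^2-P,\qquad e_2=\tfrac12a^2+\tfrac34B^2-P .
$$

Take $h=0$ and $a>0$. The solution $B=0$ has $3a^2-1/a=4P$ and $e_2=(1/a-a^2)/4$. Thus $e_2$ has the sign of $1/2-P$. Solutions with $B\ne0$ have $e_2=0$. They are given by Eq. (3) and exist exactly when $P>1/2$.

For $h\neq0$, minimise $\mathcal E(a,iB)$ on the quadrant $a\ge0$, $hB\ge0$. The inward derivative is negative on both edges. The minimum is therefore interior and has $e_1,e_2>0$.

*Modes in K.* In the direction $(\xi_1+i\eta_1,\ i(\xi_2+i\eta_2))$, the Hessian is

$$
e_1(\xi_1^2+\eta_1^2)+e_2(\xi_2^2+\eta_2^2)+\tfrac32a^2\xi_1^2+2aB\xi_1\xi_2+\tfrac32B^2\xi_2^2+(B\eta_1-a\eta_2)^2 .
$$

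It is positive definite for the chains, and for the wall when $P<1/2$. For the wall with $P>1/2$, it is negative along $\eta_2$.

*All other modes.* We have

$$
\begin{aligned}
2|u_0|^2&=a^2+B^2+a^2\cos2x+B^2\cos2y,\\
2u_0^2&=a^2-B^2+a^2\cos2x-B^2\cos2y+4iaB\cos x\cos y .
\end{aligned}
$$

The first function changes at most one index of a mode, so it never joins distinct modes of equal λ. The diagonal entries of $\mathcal S$ are

$$
d_{kq}=a^2+B^2-P+\tfrac12a^2\,\mathbf 1_{k=1}+\tfrac12B^2\,\mathbf 1_{q=1}.
$$

When $e_2\ge0$, every $d_{kq}$ is at least $a^2/2+B^2/4$, and $d_{11}\ge a^2+3B^2/4$.

The second function joins $(k,q)$ resonantly to $(k',q')$ only if $k^2+q^2+k'^2+q'^2=2$. There are three cases:

- Its constant term joins a mode to itself, and that mode must lie in $K$.
- The term $\cos2x$ requires $|k\pm k'|=2$, which forces $k=k'=1$ and $q=q'=0$. Similarly, $\cos2y$ acts only within $K$.
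- The last term requires $|k\pm k'|=|q\pm q'|=1$, with independent signs. Then $\{k,k'\}=\{0,1\}$ and $q^2+q'^2=1$, so $qq'=0$.

For every $N$, the only coupled pair outside $K$ is thus $(0,0)$ and $(1,1)$. Its coupling has modulus $|aB|$, and

$$
d_{00}d_{11}-a^2B^2\ge\tfrac12a^4-\tfrac38a^2B^2+\tfrac3{16}B^4>0 .
$$

Hence $\mathcal S$ has a positive lower bound, and the Lemma supplies the stable states in (a)–(c).

For $\varphi=\pi$, local uniqueness gives the wall the symmetry $\psi(\pi-x,y)=-\psi(x,y)$, so it vanishes on the midline. For $B\neq0$, the zeros of $u_0$ are the $N$ points where $\cos x=\cos y=0$. Their Jacobians $aB\sin x\sin y$ are nonzero and alternate in sign. A small $C^1$ correction preserves their number and signs.

*Completeness.* Let $\varphi=\pi$, so that $h=0$. Take any sequence of locked states that are not unstable, with $\varepsilon\to0$. Multiply the equation by $\bar u$ and average. The real part is

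$$
\langle|u|^4\rangle=P\langle|u|^2\rangle+\mathrm{Re}\langle f\bar u\rangle,
$$

which bounds $u$ in $L^4$. The imaginary part then bounds it in $H^1$, and hence in $L^6$. Thus $Au=O(\varepsilon)$ in $L^2$, and a subsequence converges in $H^2$ to a critical point of $\mathcal E$.

By Lemma (ii), the Hessian there is nonnegative. Equation (8) excludes $a=0$. The first and second variations under a common phase rotation of $a$ and $b$ give $a>0$. Rotating $b$ alone gives $b\in i\mathbb R$. The limit is therefore one of the stable points found above, and local uniqueness completes (a) and (b).

*Robustness.* Rescale $y$ to the original rectangle. A change of length then adds $i\varepsilon\tau\partial_y^2$ to $A$, with $\tau=O(\kappa)$. All changes in (d) perturb $\mathcal G:H^2\to L^2$ by $O(\kappa)$, so the existence argument gives $u=u_0+O(\varepsilon+\kappa)$. The changes other than length add $O(\varepsilon\kappa)$ to the remainder in Eq. (9).

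The length change shifts λ by $\varepsilon\tau q^2$. For the four modes with $k,q\in\{0,1\}$, put this shift in the remainder. For the others, keep it in $A$. The new $A$ still commutes with $M_r$, which is diagonal and complex-linear on those modes.

The differences $\lambda_j-\lambda_l$ used in $S$ involve a change of only one index, so their relative change is $O(\varepsilon)$. The sums $\lambda_j+\lambda_l$ either exceed one or involve bounded $q,q'$. All denominators therefore stay above $1/(2N^2)$ in modulus, and the proof of the Lemma applies for small κ. ∎

### Exclusion of walls and vortices

We prove Theorem 2 using a Keller–Osserman barrier and the logarithmic cutoff familiar from planar Liouville theorems. Rescale to $p=1$ and put $U=\delta-V$. The disc has radius $R=s^{-1/2}\ge16$. Constants below depend only on α and Λ.

*Density bound.* The stationary equation gives

$$
\tfrac12\nabla^2n\ge\alpha n^2-(\alpha+1)n-\sqrt n .
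$$

Choose $n_*\ge24/\alpha$ so that $\nabla^2n\ge\alpha n^2$ wherever $n\ge n_*$. On a unit disc, $W=n_*(1-r^2)^{-2}$ diverges at the edge and satisfies

$$
\nabla^2W=n_*(8+16r^2)(1-r^2)^{-4}\le\alpha W^2 .
$$

The maximum principle, applied where $n>W$, gives $n\le W$. Thus $n\le n_*$ for $r<R-1$.

*Gradient bound.* Multiply Eq. (5) by a squared cutoff $\chi^2$ and integrate by parts. Since $|\mathbf X|^2\le\beta n_*|\nabla\psi|^2$, Young's inequality gives

$$
\int\chi^2(|\nabla\psi|^2+U_-n)\le C\int(s\chi^2+|\nabla\chi|^2),\qquad U_-=\max(-U,0).
$$

Take $\chi=1$ for $r\le2$ and $\chi=0$ for $r\ge\sqrt R$, with χ linear in $\ln r$ between them. The integral on the right is at most

$$
\pi\sqrt s+\frac{2\pi}{\ln(\sqrt R/2)}\le C\ell^2,\qquad \ell=[\ln(1/s)]^{-1/2}.
$$

On the disc $r<2$, both $\nabla\psi$ and $U\psi$ are therefore $O(\ell)$ in $L^2$.

*Pointwise bound.* Let $\psi_*$ be the mean of ψ on that disc. Poincaré's inequality gives $\|\psi-\psi_*\|_{H^1}\le C\ell$. With the density bound, Eq. (1) becomes

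$$
i\nabla^2\psi+z(1-|\psi_*|^2)\psi_*=O(\ell)\quad\text{in }L^2 .
$$

Testing against a fixed bump function gives $(1-|\psi_*|^2)\psi_*=O(\ell)$, and hence $\|\nabla^2\psi\|_{L^2}\le C\ell$. The interior $H^2$ estimate yields $|\psi(0)-\psi_*|\le C\ell$, which proves Eq. (7).

For the global statement, extend ψ to the plane by reflection or periodicity. For small $c$, Eq. (7) places the density at each point in one of the two stated ranges. By continuity, the range is the same everywhere. In the low range, the linearised equation gives

$$
\frac{d}{dt}\|w\|^2\ge2\int[p-(2+\sqrt\beta)n]|w|^2\ge p\|w\|^2,
$$

so the state is unstable. ∎

### The sequence at fixed lasers

We prove Theorem 3. Now $h=0$ and $Z=(P+i\alpha/2)/z$.

*The wall.* For $0<P<1/2$, we have $|Z|<1/2$ and $P\le\mathrm{Re}\,Z<1/2$. A zero of (8) with $b=0$ corresponds to a positive root $m=|a|^2$ of

$$
m\,|\tfrac34m-Z|^2=\tfrac1{16}. \tag{10}
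$$

A root exists by continuity, and $\mathrm{Re}\,Z<1/2$ forces $m<1$. Also $m>P$, since otherwise the left side would be at most

$$
m\left(\tfrac14-\tfrac{15}{16}m^2\right)\le\frac1{3\sqrt{45}}<\frac1{16}.
$$

On $K^\perp$, $M_r$ is diagonal, with real parts at most $P-m<0$. On $K$, it splits into real $2\times2$ blocks for $a$ and $b$, with negative traces $2P-3m$ and $2P-2m$. By Eq. (10), their determinants divided by β are

$$
\begin{aligned}
|Z-\tfrac32m|^2-\tfrac9{16}m^2&=\frac1{8m}+\frac9{16}m^2-|Z|^2,\\
|Z-m|^2-\tfrac14m^2&=\frac{1-4m|Z|^2}{12m}.
\end{aligned}
$$

Both are positive, since $m<1$, $|Z|^2<1/4$ and $1/(8m)+9m^2/16>1/4$. The Lemma and the reflection symmetry prove (a).

*The chain.* At $P=1/2$, we have $Z=1/2$ and $m=1$. Put $t=\mathrm{Re}\,Z-1/2=(P-1/2)/\beta$. Along the wall branch, Eq. (10) gives $m=1+8t/7+O(t^2)$. The $b$ block thus has a simple eigenvalue $\tfrac37(P-\tfrac12)+O(t^2)$, with critical direction $b\in i\mathbb R$. The other three eigenvalues on $K$ have negative real parts.

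The symmetry $b\mapsto-b$ produces a pitchfork. By exchange of stability at a simple eigenvalue [12], the new branches are stable on $K$ if they open quadratically towards $P>1/2$.

On these branches, with $\vartheta=\arg(b/a)$, Eq. (8) gives

$$
Z=\tfrac34|b|^2+m+\tfrac12me^{-2i\vartheta},\qquad
\left|\tfrac34m+|b|^2+\tfrac12|b|^2e^{2i\vartheta}-Z\right|=\frac1{4\sqrt m}.
$$

The first equation implies $e^{2i\vartheta}=-1+O(t)$. To first order, the two equations then read

$$
t=\tfrac34|b|^2+\tfrac12(m-1),\qquad t=\tfrac12|b|^2+\tfrac78(m-1).
$$

Hence $|b|^2=12t/13+O(t^2)$, as required.

On $K^\perp$, $M_r$ is close in norm to its threshold value, which is diagonal with real parts at most $-1/2$. The Lemma applies. Since $\mathrm{Im}(b/a)\ne0$, each state has $N$ vortices, proving (b).

*The smooth state.* At $p=\omega/\alpha$, we have $\delta=0$. Removing a constant phase, write $F=\eta\sqrt p\,f$. Here $f$ is real and nonzero, $\langle f\rangle=0$, and $\eta=O(\varepsilon^{3/2})$. All estimates below are uniform for $p$ near $1/\alpha$.

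Allow δ to vary temporarily, and set $\psi=\sqrt p\,e^{-i\theta}(1+w)$, with θ constant and $\langle\mathrm{Im}\,w\rangle=0$. At $\eta=\delta=0$, the linearisation acts on the real and imaginary parts of a mode with $E=k^2+q^2$ as

$$
\begin{pmatrix}-2p&E\\-E-2\alpha p&0\end{pmatrix}.
$$

For $E>0$, the trace is negative and the determinant positive. For large $E$, the eigenvalues have real part $-p$ and the eigenvectors approach an orthonormal pair. Decay is therefore uniform, apart from the simple zero eigenvalue of the global phase.

The term $i\delta$ supplies the missing direction in the range. For each θ, the implicit function theorem thus gives a solution $w=O(\eta)$ with $\delta=D(\theta)$. To first order, its coefficients for $E>0$ are

$$
\mathrm{Re}\,w_{kq}=\frac{\eta f_{kq}\sin\theta}{E+2\alpha p},\qquad
\mathrm{Im}\,w_{kq}=\frac{2p\,\mathrm{Re}\,w_{kq}-\eta f_{kq}\cos\theta}{E}.
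$$

Averaging Eq. (5) gives

$$
D\,\langle|1+w|^2\rangle=\langle|\nabla w|^2\rangle-\eta\,\mathrm{Im}\big(\bar ze^{i\theta}\langle f\bar w\rangle\big).
$$

Substitution yields $D=\eta^2D_2(\theta)+O(\eta^3)$ in $C^1$, with

$$
D_2(0)=0,\qquad D_2'(0)=-2\beta p\sum_{E>0}\frac{f_{kq}^2}{E(E+2\alpha p)}<0 .
$$

So $D$ vanishes at some $\theta=O(\eta)$, where $D'<0$. This gives a locked state at $\delta=0$ with $\psi=\sqrt p\,[1+O(\eta)]$.

Its linearisation $L$ differs from the unforced one by a bounded operator of norm $O(\eta)$. The time-one map changes by $O(\eta)$ as well, so stability is decided by the single real eigenvalue μ near zero. Differentiating the stationary equation along the family gives

$$
L\,\partial_\theta\psi=-iD'\psi,\qquad \partial_\theta\psi=-i\psi+O(\eta).
$$

Pairing with the left eigenvector gives $\mu=D'[1+O(\eta)]<0$. Nonlinear stability follows as in the Lemma. The state and its stability persist under small changes of $p$, proving (c).

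Finally, $p\ge\omega/(\alpha+c)$ implies $-\alpha p\le\delta\le cp$, and $|F|\le cp^{3/2}$ for small ε. Theorem 2 gives (d). ∎
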